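\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\def\CP{{\mathbb C}{\mathbb P}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\begin{document}

\title[Multigraphs that increase the moment map]
{Hamiltonian circle actions and multigraphs that increase the moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the circle act on a closed symplectic manifold with moment map $\phi$ and isolated fixed points. D.~Jang and S.~Tolman asked whether the isotropy weights can be arranged on a multigraph so that $\phi$ increases along every edge. We prove that the answer is yes for all K\"ahler manifolds, in every dimension. We also prove, with no K\"ahler hypothesis, that it is yes for $10$-dimensional manifolds with six fixed points. Hence the positivity condition of L.~Godinho and S.~Sabatini, which Jang and Tolman established in dimension eight, holds for all minimal fixed sets in dimension ten, and for all K\"ahler manifolds with minimal fixed sets. As further consequences, every K\"ahler circle action with isolated fixed points has a toric one-skeleton, and the Chern class $c_{n-1}$ is dual to a sum of rational curves.
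\end{abstract}

\maketitle

\section{Introduction}

Much of the topology of a Hamiltonian $S^1$-manifold can be read off at its fixed points. Let $(M,\omega)$ be a closed connected $2n$-dimensional symplectic manifold on which the circle acts with moment map $\phi$ and with isolated fixed points. Each fixed point $p$ carries $n$ non-zero integers $w_{p1},\dots,w_{pn}$, its {\bf isotropy weights}. Its Morse index is $2\lambda_p$, where $\lambda_p$ counts the negative weights. There are at least $n+1$ fixed points, and the fixed set is called {\bf minimal} if there are exactly $n+1$. In that case the weights determine the cohomology ring and the Chern classes. Tolman proposed classifying these invariants and did so in dimension six \cite{T}.

Godinho and Sabatini \cite{GS} approached this problem through multigraphs. Every weight $+w$ can be paired with a weight $-w$ in the same component of the isotropy submanifold $M^{\Z/(w)}$. Each pair is recorded as an edge $e$, labelled $w$, from a fixed point $i(e)$ to a fixed point $t(e)$. Write $\Gamma_p$ for the sum of the weights at $p$. The integers
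\begin{equation}\label{magnitude}
m(e)=\frac{\Gamma_{i(e)}-\Gamma_{t(e)}}{w(e)}
\end{equation}
have a sum that depends only on the Betti numbers. Their {\bf positivity condition} $(\mathcal P_0^+)$ asks for a multigraph with $m(e)\geq 0$ for all $e$. Under this condition the possible weights are found by a finite search. For minimal fixed sets in dimension eight, their search returns only the weights of linear actions on $\CP^4$.

Jang and Tolman \cite{JT} finished the eight dimensional classification by verifying $(\mathcal P_0^+)$. Their argument stops there, and they left open whether $(\mathcal P_0^+)$ holds for minimal fixed sets in any higher dimension. They also asked a question about all actions with isolated fixed points \cite[Question 1.3]{JT}: {\it can the multigraph be chosen so that $\phi(i(e))<\phi(t(e))$ for every edge?} We call such a multigraph {\bf increasing}; see Definition~\ref{describes}. For a minimal fixed set, an increasing multigraph satisfies $(\mathcal P_0^+)$.

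The same issue appears as a hypothesis in later work. Godinho, von Heymann and Sabatini \cite{GHS} and Charton \cite{Ch} assume a {\bf toric one-skeleton}, that is, a multigraph whose edges are realized by invariant symplectic spheres. Such skeleta exist for GKM spaces and in dimension four; see also \cite{Ho} for recent results on GKM spaces. For a general K\"ahler action the invariant curves do not supply one, since they may be singular and may move in families.

We answer the question of Jang and Tolman for K\"ahler manifolds.

\begin{Theorem}\label{main}
Let the circle act on a closed K\"ahler manifold $(M,\omega,J)$, preserving $\omega$ and $J$, with moment map $\phi$ and isolated fixed points. Then $M$ is described by a labelled multigraph such that, for every edge $e$:
\begin{enumerate}
\item in $M^{\Z/(w(e))}$, the index of $t(e)$ exceeds that of $i(e)$ by two;
\item a chain of closures of $\C^*$-orbits in $M^{\Z/(w(e))}$ leads upward from $i(e)$ to $t(e)$.
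\end{enumerate}
In particular, the multigraph is increasing for every invariant K\"ahler form on $(M,J)$.
\end{Theorem}

Our second theorem needs no complex structure. It settles the first dimension not reached by \cite{JT}.

\begin{Theorem}\label{ten}
A closed $10$-dimensional symplectic manifold with a Hamiltonian circle action that has exactly six fixed points is described by an increasing multigraph.
\end{Theorem}

\begin{Corollary}\label{positive}
Let the circle act in a Hamiltonian fashion on a closed $2n$-dimensional symplectic manifold $M$ with exactly $n+1$ fixed points. If $n=5$, or if $M$ has an invariant compatible complex structure, then $M$ satisfies $(\mathcal P_0^+)$, with $m(e)>0$ for every edge.
\end{Corollary}

Thus the search of Godinho and Sabatini is exhaustive in dimension ten, where partial classification results are due to H.~Li \cite{Lh}. We have not carried out that search.

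Theorem~\ref{main} has consequences for all smooth projective varieties that carry such an action.

\begin{Corollary}\label{chern}
Let $M$ be connected and as in Theorem~\ref{main}, of complex dimension $n\geq1$. Then $M$ has a toric one-skeleton. Moreover, $c_{n-1}(M)$ is Poincar\'e dual to a sum of at least $n\chi(M)/2$ invariant rational curves, counted with multiplicity. If $M$ is Fano and $c_1$ is at least $\rho$ on every rational curve, then
$$\sum_{k=0}^n \Big(12\big(k-\tfrac n2\big)^2-n(\rho+1)\Big)\,b_{2k}(M)\geq 0 .$$
\end{Corollary}

Inequalities of this type were derived in \cite{GHS, Ch} under the assumption that a toric one-skeleton exists. Taking $\rho=1$ gives $b_2\leq 7$ when $n=3$, and $b_4\leq b_2+10$ when $n=4$.

\begin{Remark}
Theorem~\ref{main} also applies to some non-K\"ahler actions. It gives an increasing multigraph whenever the circle lies in a Hamiltonian torus action of complexity at most one; see Corollary~\ref{torus}. This includes the examples of \cite{T2}.
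\end{Remark}

The proof of Theorem~\ref{main} uses the local cohomology of the Bia\l ynicki-Birula cells. This is Kempf's Grothendieck--Cousin complex \cite{Ke}, which underlies Witten's holomorphic Morse inequalities \cite{W, MW, Wu}. The new step is to keep only forms of weight one and to split them with Cartan's formula. What remains is concentrated in two adjacent degrees, and it upgrades the equality in \cite[Proposition 2.2]{JT} to the inequalities of Hall's marriage theorem. Level-by-level inequalities of a different kind, which count fixed points rather than weights, appear in recent work of Cho \cite{C}. To prove Theorem~\ref{ten}, we show that a decreasing edge forces all six fixed points into one $6$-dimensional isotropy submanifold, and then study its normal bundle.

We do not settle the question of Jang and Tolman for all symplectic manifolds. The first cases that our methods miss are the following.

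\begin{Question}
Is every closed $6$-dimensional Hamiltonian $S^1$-manifold with isolated fixed points described by an increasing multigraph? Is every $12$-dimensional one with exactly seven fixed points?
\end{Question}

\section{The main technical tool}

In this section we compare the weights $+1$ and $-1$ on a K\"ahler manifold. Let $M$ be connected and as in Theorem~\ref{main}. Write $\nu_p(a)$ for the multiplicity of the weight $a$ at the fixed point $p$. Our signs are such that $\phi$ increases in the directions of positive weight.

We first pass to algebraic geometry. Since $M$ has a holomorphic vector field with a non-empty finite zero set, $H^j(M,\Omega^k)=0$ for $j\neq k$ \cite{CL}. By Kodaira's theorem, $M$ is projective. Since $H^1(M,\mathcal O)=0$, the circle preserves the class of a very ample line bundle, and so it acts by projective linear maps. The action therefore extends to an algebraic action of $\C^*$. The subgroup $\R_{>0}$ acts by the gradient flow of $\phi$, up to a constant rescaling.

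Write $p\to q$ if some non-fixed point $x$ satisfies $\lim_{t\to0}t\cdot x=p$ and $\lim_{t\to\infty}t\cdot x=q$. Let $\prec$ be the transitive closure of this relation. Then $p\prec q$ implies $\phi(p)<\phi(q)$. A set $I$ of fixed points is an {\bf upper set} if $p\in I$ and $p\prec q$ imply $q\in I$.

\begin{Proposition}\label{hall}
For every upper set $I$ and every integer $k\geq 0$,
$$\sum_{p\in I,\ \lambda_p=k}\nu_p(1)\ \leq \sum_{p\in I,\ \lambda_p=k+1}\nu_p(-1).$$
Equality holds when $I$ is the whole fixed set.
\end{Proposition}

To prepare for the proof, let $S_p=\{x\mid \lim_{t\to0}t\cdot x=p\}$. By \cite{BB}, these sets partition $M$. Each $S_p$ is a smooth locally closed subvariety of codimension $\lambda_p$, equivariantly isomorphic to the positive part of $T_pM$. A sequence of gradient lines that start at $p$ has a subsequence converging to a broken gradient line. Hence $\overline{S_p}$ lies in the union of $S_p$ and the $S_q$ with $p\prec q$. It follows that
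$$Y_I=\bigcup_{p\in I}S_p$$
is closed for every upper set $I$. Being constructible, it is Zariski closed.

From now on we use the Zariski topology. Let $Y\subset M$ be invariant and locally closed, and choose an invariant open set $U$ in which $Y$ is closed. The groups $H^j_Y(U,\Omega^k)$ of cohomology with supports do not depend on $U$. By \cite{Su}, both $U$ and $U\smallsetminus Y$ have covers by invariant affine open sets. We may take the second cover to refine the first, and compute $H^j_Y(U,\Omega^k)$ from the cone of the restriction map between the two \v Cech complexes. In particular, these groups are direct sums of weight spaces. Here a form $\alpha$ has weight $a$ if $t^*\alpha=t^a\alpha$.

Let $B^{j,k}(Y)$ be the weight one part of $H^j_Y(U,\Omega^k)$. The exterior derivative $d$, and contraction $\iota$ with the vector field that generates the action, both act on the \v Cech complexes. On the weight one part, Cartan's formula reads
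$$d\iota+\iota d=\mathrm{id}.$$
Hence $\iota d$ is a projection of $B^{j,k}(Y)$ onto
$$A^{j,k}(Y)=\ker\big(\iota\colon B^{j,k}(Y)\to B^{j,k-1}(Y)\big).$$
The complementary summand is $dA^{j,k-1}(Y)$, and $d$ is injective on $A^{j,k-1}(Y)$. Thus
\begin{equation}\label{split}
B^{j,k}(Y)\cong A^{j,k}(Y)\oplus A^{j,k-1}(Y).
\end{equation}
The projection $\iota d$ commutes with the maps in the long exact sequence for supports. So if $Y'$ is an invariant closed subset of $Y$, then for each $k$ there is an exact sequence
\begin{equation}\label{les}
\cdots\to A^{j,k}(Y')\to A^{j,k}(Y)\to A^{j,k}(Y\smallsetminus Y')\to A^{j+1,k}(Y')\to\cdots .
\end{equation}

\begin{Lemma}\label{cell}
For every fixed point $p$,
$$\dim A^{j,k}(S_p)=
\begin{cases}
\nu_p(1) & \mbox{if } j=\lambda_p=k,\\
\nu_p(-1) & \mbox{if } j=\lambda_p=k+1,\\
0 & \mbox{otherwise.}
\end{cases}$$
\end{Lemma}

\begin{proof}
Write $S=S_p$ and $\lambda=\lambda_p$, and let $N$ be the normal bundle of $S$. Since $S$ is smooth of codimension $\lambda$, the local cohomology sheaves of $\Omega^k$ along $S$ vanish outside degree $\lambda$. In degree $\lambda$, the order of the pole gives an exhaustive invariant filtration with quotients
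$$\Omega^k|_S\otimes \det N\otimes \mathrm{Sym}^m N,\qquad m\geq0;$$
see \cite{Ke}. Since $S$ is affine, $H^j_S(U,\Omega^k)=0$ for $j\neq\lambda$, and $H^\lambda_S(U,\Omega^k)$ is filtered by the spaces of sections of these bundles.

The ring $\mathcal O(S)$ is a polynomial ring whose generators have the positive weights at $p$. Hence the sections of an equivariant vector bundle $V$ on $S$ have the same character as $V_p\otimes\mathcal O(S)$. Under pullback, the cotangent space at $p$ has the weights $w_{pj}$, and $N_p$ has the weights $|w_{pj}|$ with $w_{pj}<0$. Therefore
$$\sum_k y^k\,\mathrm{char}\,H^\lambda_S(U,\Omega^k)
=\prod_{w_{pj}>0}\frac{1+yt^{w_{pj}}}{1-t^{w_{pj}}}\ \prod_{w_{pj}<0}\frac{y+t^{|w_{pj}|}}{1-t^{|w_{pj}|}},$$
expanded as a power series in $t$. The coefficient of $t$ is
$$(1+y)\big(\nu_p(1)\,y^{\lambda}+\nu_p(-1)\,y^{\lambda-1}\big).$$
By \eqref{split}, this coefficient also equals $(1+y)\sum_k y^k\dim A^{\lambda,k}(S)$.
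\end{proof}

\begin{proof}[Proof of Proposition~\ref{hall}]
Fix $k$. Removing a minimal element from an upper set leaves an upper set. So both $Y_I$ and $M\smallsetminus Y_I$ have filtrations by closed subsets whose successive differences are single cells. By \eqref{les} and Lemma~\ref{cell}, the groups $A^{j,k}(Y_I)$ and $A^{j,k}(M\smallsetminus Y_I)$ are finite dimensional and vanish unless $j\in\{k,k+1\}$. Additivity of the Euler characteristic gives
\begin{equation}\label{euler}
\dim A^{k,k}(Y_I)-\dim A^{k+1,k}(Y_I)=\sum_{p\in I,\ \lambda_p=k}\nu_p(1)-\sum_{p\in I,\ \lambda_p=k+1}\nu_p(-1).
\end{equation}

The connected group $\C^*$ acts trivially on $H^*(M;\C)$. By the Hodge decomposition, it acts trivially on $H^j(M,\Omega^k)$. Hence $A^{j,k}(M)=0$ for all $j$, and \eqref{euler} gives the equality for the whole fixed set. For a general upper set, the outer terms of the exact sequence
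$$A^{k-1,k}(M\smallsetminus Y_I)\to A^{k,k}(Y_I)\to A^{k,k}(M)$$
vanish. Thus $A^{k,k}(Y_I)=0$, and the left side of \eqref{euler} is at most zero.
\end{proof}

\section{Consequences for multigraphs}

We now prove Theorem~\ref{main} and Corollary~\ref{chern}. The following terminology comes from \cite{GS, JT}, apart from the word ``increasing.''

\begin{Definition}\label{describes}
A {\bf labelled multigraph} on $M^{S^1}$ is a finite set of edges $e$, each with an initial vertex $i(e)\in M^{S^1}$, a terminal vertex $t(e)\in M^{S^1}$, and a positive integer label $w(e)$. It {\bf describes} $M$ if two conditions hold.
\begin{enumerate}
\item The positive weights at each fixed point are the labels of the edges that leave it, and the negative weights are minus the labels of the edges that arrive.
\item The endpoints of each edge $e$ lie in one component of $M^{\Z/(w(e))}$.
\end{enumerate}
It is {\bf increasing} if $\phi(i(e))<\phi(t(e))$ for every edge $e$.
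\end{Definition}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a positive integer $l$ and a component $Z$ of $M^{\Z/(l)}$. Then $Z$ is a closed K\"ahler manifold. The quotient circle $S^1/(\Z/(l))$ acts on $Z$, and its weights $\pm1$ are the weights $\pm l$ of the original action. In this proof, $\lambda_p$ and $\prec$ refer to $Z$.

Fix $k$. Let $P$ be the set of occurrences of $+l$ at points of $Z$ with $\lambda_p=k$. Let $P'$ be the set of occurrences of $-l$ at points of $Z$ with $\lambda_q=k+1$. Say that an element of $P$ at $p$ is compatible with an element of $P'$ at $q$ if $p\prec q$.

Given a subset $\Sigma\subset P$, let $I$ be the smallest upper set that contains the points underlying $\Sigma$. An element of $P'$ that lies at a point of $I$ is compatible with some element of $\Sigma$. Indeed, its point differs from all the points of $\Sigma$, because it has a different index. By Proposition~\ref{hall}, there are at least $|\Sigma|$ such elements, and $|P|=|P'|$. Hall's marriage theorem now gives a bijection $P\to P'$ that consists of compatible pairs.

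Draw an edge labelled $l$ for each pair, and repeat for all $l$, $Z$ and $k$. Every occurrence of every weight is used exactly once, so the resulting multigraph describes $M$. Properties (1) and (2) hold by construction. Finally, the moment map of any invariant K\"ahler form increases along non-constant $\R_{>0}$-orbits.
\end{proof}

When the circle lies in a larger torus, only the one-skeleton of that torus needs to be K\"ahler.

\begin{Corollary}\label{torus}
Let a torus $T$ act in a Hamiltonian fashion on a closed $2n$-dimensional symplectic manifold $M$, and let $S^1\subset T$ have isolated fixed points. Assume that for every subtorus $H\subset T$ of codimension one, each component of $M^H$ has an $S^1$-invariant compatible complex structure. Then the circle action is described by an increasing multigraph. The assumption holds if $T$ acts effectively and $\dim T\geq n-1$.
\end{Corollary}

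\begin{proof}
We have $M^{S^1}=M^T$. Group the $T$-weights at a fixed point $p$ according to the line that they span. This writes $T_pM$ as the direct sum of the tangent spaces of the positive dimensional components of the sets $M^H$ that pass through $p$. Apply Theorem~\ref{main} to each of these components and take the union of the multigraphs.

If $T$ acts effectively and $\dim T\geq n-1$, then each component of $M^H$ has dimension at most four. Hamiltonian $S^1$-manifolds of dimension at most four have invariant K\"ahler structures \cite{K}.
\end{proof}

The next lemma shows that a toric one-skeleton exists exactly when an increasing multigraph does; the other implication is immediate.

\begin{Lemma}\label{spheres}
Let $e$ be an edge of an increasing multigraph that describes a closed Hamiltonian $S^1$-manifold $M$. Then there is an embedded invariant symplectic sphere with fixed points $i(e)$ and $t(e)$, on which the weights are $\pm w(e)$.
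\end{Lemma}

\begin{proof}
Replace $M$ by the component of $M^{\Z/(w(e))}$ that contains the endpoints, and divide the circle by $\Z/(w(e))$. We may then assume that $M$ is connected and $w(e)=1$. If $\dim M=2$, take $M$ itself.

Otherwise, let $M^\circ$ be the open set on which the circle acts freely, and let $c$ lie strictly between $\phi(i(e))$ and $\phi(t(e))$. The level set $\phi^{-1}(c)$ is connected \cite{Ki}. It stays connected when its fixed points are removed, since near each of them it is a cone on a product of two odd dimensional spheres. In what remains, the points with non-trivial stabilizer form a finite union of submanifolds of codimension at least two. Hence $\phi|_{M^\circ}$ is a submersion with non-empty connected fibers over the interval $(\phi(i(e)),\phi(t(e)))$.

Any two local sections of this submersion can be joined over a short common subinterval. To do so, connect them by a path in one fiber and transport that path along a lift of $\partial/\partial c$. We may therefore choose a global section $\gamma$ with prescribed germs at the two ends. Near $i(e)$ and $t(e)$, we take $\gamma$ to be a ray in a coordinate line of weight $+1$, respectively $-1$, in an equivariant Darboux chart.

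The closure of $S^1\cdot\gamma$ is then an embedded invariant sphere. It is symplectic at its poles by construction. Elsewhere, $\omega(X,\gamma')=\pm\, d\phi(\gamma')=\pm1$, where $X$ generates the action.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{chern}]
The first claim follows from Theorem~\ref{main} and Lemma~\ref{spheres}. Next, extend a class $x\in H^2(M;\Z)$ equivariantly, and let $x_p\in\Z$ be its value at the fixed point $p$. The localization formula gives
\begin{equation}\label{sum}
\int_M x\,c_{n-1}=\sum_p x_p\sum_j\frac1{w_{pj}}=\sum_e\frac{x_{i(e)}-x_{t(e)}}{w(e)}.
\end{equation}
If $C$ is an orbit closure from $p$ to $q$ whose generic stabilizer has order $w_C$, then $\int_Cx=(x_p-x_q)/w_C$. For each curve $C$ in the chain that Theorem~\ref{main} attaches to $e$, the integer $w_C$ is a multiple of $w(e)$. Since $H_2(M;\Z)$ is torsion free, \eqref{sum} shows that $c_{n-1}$ is dual to
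$$\sum_e\ \sum_{C\text{ in the chain of }e}\frac{w_C}{w(e)}\,[C].$$
There are $n\chi(M)/2$ edges, which proves the second claim.

In the Fano case it follows that $\int_Mc_1c_{n-1}\geq\rho\, n\chi(M)/2$. On the other hand, by \cite{GS},
\begin{equation}\label{GSformula}
\int_Mc_1c_{n-1}=\sum_k b_{2k}\Big(6k(k-1)+\frac{5n-3n^2}2\Big).
\end{equation}
By Poincar\'e duality, the right side equals $6\sum_k b_{2k}(k-\frac n2)^2-n\chi(M)/2$. The inequality follows.
\end{proof}

\section{Ten dimensional manifolds with six fixed points}

The goal of this section is to prove Theorem~\ref{ten}. No complex structure is assumed. We first list the results that we use.

\begin{Proposition}[{\cite{T}; \cite[Lemma 3.5 and Proposition 3.8]{JT}}]\label{known}
Let $M$ be a closed $2n$-dimensional Hamiltonian $S^1$-manifold with isolated fixed points.
\begin{enumerate}
\item $M$ is described by a multigraph such that, for every edge $e$, the index in $M^{\Z/(w(e))}$ rises by two from $i(e)$ to $t(e)$.
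\item If there are exactly $n+1$ fixed points, they can be numbered $p_0,\dots,p_n$ so that $\lambda_{p_i}=i$, the values $\phi(p_i)$ strictly increase, and the sums $\Gamma_{p_i}$ strictly decrease.
\end{enumerate}
\end{Proposition}

We also use the rigidity of the $\chi_y$-genus, in the form given by P.~Li \cite{Lp}:
\begin{equation}\label{rigid}
\sum_p\ \prod_{w_{pj}>0}\frac{1-qt^{w_{pj}}}{1-t^{w_{pj}}}\ \prod_{w_{pj}<0}\frac{q-t^{|w_{pj}|}}{1-t^{|w_{pj}|}}=\sum_pq^{\lambda_p}.
\end{equation}

Finally, we need three standard facts about the real equivariant cohomology of a closed connected Hamiltonian $S^1$-manifold with isolated fixed points \cite{Ki}. We identify the restriction of a homogeneous class to a fixed point with a real number.
\begin{itemize}
\item[(K1)] For each fixed point $p$, some class of degree $2\lambda_p$ is non-zero at $p$ and vanishes at all lower fixed points.
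\item[(K2)] A class of degree less than $2\lambda_p$ that vanishes at all lower fixed points also vanishes at $p$.
\item[(K3)] The dimension of $H^2_{S^1}$ is the number of fixed points with $\lambda_p\leq1$.
\end{itemize}
The same statements hold with $\phi$ replaced by $-\phi$.

Now let $M$ be as in Theorem~\ref{ten}. We may assume that the action is effective. Number the fixed points as in Proposition~\ref{known}, and put $a_i=\phi(p_i)$. Let $x$ be the equivariant extension of a multiple of $[\omega]$ that takes the value $a_i$ at $p_i$. We call $p_0,p_1,p_2$ the {\bf lower} points and $p_3,p_4,p_5$ the {\bf upper} points.

Take the multigraph from Proposition~\ref{known}. It has no self-loops. If it is increasing, there is nothing to prove. So fix an edge $e$ with $\phi(i(e))>\phi(t(e))$. Let $l=w(e)$, and let $Z$ be the component of $M^{\Z/(l)}$ that contains its endpoints.

\begin{Lemma}\label{pattern}
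We have $i(e)=p_3$, $t(e)=p_2$ and $\dim Z=6$. All six fixed points lie in $Z$, where their indices are $0,2,4,2,4,6$. The two weights normal to $Z$ are positive at the lower points and negative at the upper points.
\end{Lemma}

\begin{proof}
The point $i(e)$ is not the minimum of $\phi|_Z$, so it has a negative weight in $Z$. Hence $t(e)$ has at least two. Similarly, $t(e)$ is not the maximum, so $i(e)$ has at least two positive weights in $Z$. Since $p_i$ has $i$ negative and $5-i$ positive weights in $M$, we must have $t(e)=p_2$ and $i(e)=p_3$. Moreover, both bounds are attained, and so $\dim Z=6$.

Suppose that only one fixed point $p_j$ of $Z$ lies below $p_2$. Then the class $x-a_j$ on $Z$ contradicts (K2) at $p_2$. Hence $p_0$ and $p_1$ lie in $Z$, and by symmetry so do $p_4$ and $p_5$. The point $p_1$ is not the minimum of $Z$, so its one negative weight is tangent to $Z$. Likewise, the positive weight at $p_4$ is tangent to $Z$. This determines the indices in $Z$. Comparing them with the indices in $M$ gives the signs of the normal weights.
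\end{proof}

Let $N$ be the normal bundle of $Z$, and let $Q_i>0$ be the product of its two weights at $p_i$. The existence of a multigraph shows that the multiset of all weights of $M$ is invariant under $w\mapsto -w$. The normal weights are exactly those that are not divisible by $l$. Therefore:
\begin{equation}\label{mirror}
\parbox{0.8\textwidth}{The six normal weights at the upper points are the negatives of the six normal weights at the lower points.}
\end{equation}
Define two cubic polynomials by
$$f_-(s)=(s-a_0)(s-a_1)(s-a_2),\qquad f_+(s)=(s-a_3)(s-a_4)(s-a_5).$$

\begin{Lemma}\label{quadratic}
There is a constant $\kappa>0$ such that the polynomial $Q=\kappa(f_--f_+)$ satisfies $Q(a_i)=Q_i$ for all $i$. Moreover, the values of any class in $H^2_{S^1}(Z)$ are an affine function of $a_i$ on the lower points, and also on the upper points.
\end{Lemma}

\begin{proof}
Let $\epsilon_i$ be the product of the three weights of $Z$ at $p_i$. By (K1), there is a class $\beta\in H^2_{S^1}(Z)$ that vanishes at the lower points but not at $p_3$. There is also a class $\beta'\in H^2_{S^1}(Z)$ that vanishes at the upper points but not at $p_2$. By (K3), the classes $x$ and $\beta$, together with the constant class, form a basis of $H^2_{S^1}(Z)$. So there is a non-zero affine function $\ell$ such that $\beta'-\ell(x)$ is a multiple of $\beta$. Thus $\beta'$ takes the values $\ell(a_i)$ at the lower points and $0$ at the upper points, while $\ell(x)-\beta'$ does the opposite. Since $\beta$ is a multiple of $\ell(x)-\beta'$, this proves the second claim.

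Apply the localization formula on $Z$ to these two classes and to their products with $x$. This gives
\begin{equation}\label{two}
\sum_{i\leq2}\frac{\ell(a_i)a_i^k}{\epsilon_i}=0=\sum_{i\geq3}\frac{\ell(a_i)a_i^k}{\epsilon_i}\qquad(k=0,1).
\end{equation}
Hence there are constants $A$ and $B$ with
$$\frac{\ell(a_i)}{\epsilon_i}=\frac A{f_-'(a_i)}\quad(i\leq2),\qquad \frac{\ell(a_i)}{\epsilon_i}=\frac B{f_+'(a_i)}\quad(i\geq3).$$
They are non-zero, because $\ell$ cannot vanish at three points. In particular, no $\ell(a_i)$ is zero. In the same way, localization of $1,x,\dots,x^4$ on $M$ gives $1/(\epsilon_iQ_i)=C/(f_-f_+)'(a_i)$ for a constant $C\neq0$. Therefore
\begin{equation}\label{Qi}
Q_i=\frac{A\,f_+(a_i)}{C\,\ell(a_i)}\quad(i\leq2),\qquad Q_i=\frac{B\,f_-(a_i)}{C\,\ell(a_i)}\quad(i\geq3).
\end{equation}

We claim that $\ell$ is constant. If it is not, we may rescale $\beta'$ so that $\ell(s)=s-c$. By partial fractions, the identity $\sum_i1/\epsilon_i=0$ becomes
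$$\frac A{f_-(c)}=-\frac B{f_+(c)}.$$
By \eqref{mirror}, we have $Q_0Q_1Q_2=Q_3Q_4Q_5$. Since $\prod_{i\leq2}f_+(a_i)=-\prod_{i\geq3}f_-(a_i)$, equation \eqref{Qi} turns this into
$$\frac{A^3}{f_-(c)}=-\frac{B^3}{f_+(c)}.$$
Together, the last two equations imply that $|f_-(c)|=|f_+(c)|$, which forces $a_0<c<a_5$. On the other hand, every $Q_i$ is positive. So by \eqref{Qi}, $\ell$ has constant sign on the lower points and constant sign on the upper points. Hence $a_2<c<a_3$.

By the Duistermaat--Heckman formula \cite{GLS}, the volume of the reduced space of $Z$ at level $c$ is a positive multiple of $\sum_{i\leq2}(c-a_i)^2/\epsilon_i$. This sum vanishes by \eqref{two}, which is impossible. The claim follows.

We may now take $\ell=1$. Localization of $x^2$ on $Z$ gives $A+B=0$. Then \eqref{Qi} says that $Q_i=Q(a_i)$ with $\kappa=B/C$. Finally, $\kappa>0$ because $Q_3>0$.
\end{proof}

The polynomial $Q$ has degree two and positive leading coefficient. For $s\leq a_0$ and for $s\geq a_5$, comparing the factors shows that $f_-(s)>f_+(s)$. On each of $[a_0,a_1]$, $[a_2,a_3]$ and $[a_4,a_5]$ we have $f_-\geq0\geq f_+$, and the two never vanish together. Therefore
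\begin{equation}\label{Qpos}
Q(s)>0\qquad\mbox{for all } s\notin(a_1,a_2)\cup(a_3,a_4).
\end{equation}

\begin{Lemma}\label{ltwo}
We have $l=2$.
\end{Lemma}

\begin{proof}
Suppose that $\Z/(l)$ acts on $N$ through two different characters. Then $N$ is a sum of two equivariant line bundles. By Lemma~\ref{quadratic}, their weights at the lower points are given by affine functions $n_1$ and $n_2$. The polynomials $Q$ and $n_1n_2$ agree at three points, and so they are equal. Thus $Q$ has a real root. Since $n_1$ and $n_2$ are positive at $a_0$ and $a_2$, it has no root in $[a_0,a_2]$. The same argument at the upper points shows that it has no root in $[a_3,a_5]$. This contradicts \eqref{Qpos}.

So all the normal weights lie in a single residue class $\alpha$ modulo $l$. By \eqref{mirror}, $2\alpha\equiv0$. Since the action is effective, $\alpha$ is prime to $l$. Since $Z\neq M$, we have $l>1$. Hence $l=2$.
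\end{proof}

The weights tangent to $Z$ are now even, and the normal weights are odd. The coefficient of $t$ in \eqref{rigid} gives $\nu_{p_i}(1)=\nu_{p_{i+1}}(-1)$ for all $i$. By Lemma~\ref{pattern}, it follows that $+1$ can occur only at $p_2$, and $-1$ only at $p_3$. Let $\nu\in\{0,1,2\}$ be their common multiplicity.

\begin{Lemma}\label{nu}
We have $\nu\leq1$.
\end{Lemma}

\begin{proof}
Suppose that $\nu=2$. Because of the edge $e$, the weights at $p_2$ include $1,1,-2$, and the weights at $p_3$ include $-1,-1,2$. These two triples contribute the factors
$$\Phi_2=\frac{(1-qt)^2(q-t^2)}{(1-t)^2(1-t^2)},\qquad \Phi_3=\frac{(q-t)^2(1-qt^2)}{(1-t)^2(1-t^2)}$$
to \eqref{rigid}. A direct computation shows that $\Phi_2+\Phi_3=q+q^2$. The remaining weights at $p_2$ and $p_3$ contribute factors $E_2,E_3\in\Z[q][[t^2]]$. So the part of $\Phi_2E_2+\Phi_3E_3$ that is odd in $t$ equals
$$\big(2q(1-q)t+O(t^3)\big)(E_2-E_3).$$
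In particular, if this series is non-zero, its lowest coefficient lies in $2q(1-q)\Z[q]$.

Let $v\geq3$ be the smallest normal weight at $p_0$ or $p_1$. By \eqref{mirror}, $v$ is also the smallest absolute value of a normal weight at $p_4$ or $p_5$. The odd part of the contribution of these four points to \eqref{rigid} therefore begins with the non-zero term
$$(1-q)\big(\nu_{p_0}(v)+q\,\nu_{p_1}(v)-q^3\nu_{p_4}(-v)-q^4\nu_{p_5}(-v)\big)\,t^v .$$
The two odd parts must cancel. Hence $\nu_{p_0}(v)=0$ and $\nu_{p_1}(v)$ is even, so both normal weights at $p_1$ equal $v$.

By Lemma~\ref{quadratic}, the sum of the normal weights at the lower points is given by an affine function $h$. It satisfies $h(a_1)=2v$ and $h(a_2)=2$, so it vanishes at some $s_0>a_2$. The polynomial $D=h^2-4Q$ has degree at most two. At each lower point, its value is the square of the difference of the two normal weights. Thus $D(a_1)=D(a_2)=0$ and $D(a_0)\geq0$, which implies that $D\geq0$ on $[a_2,\infty)$. Therefore
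$$Q(s_0)=-D(s_0)/4\leq0.$$
However, $Q(a_2)=Q(a_3)=1$, so $Q$ attains its minimum at $(a_2+a_3)/2$. That minimum is positive by \eqref{Qpos}, and we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ten}]
Start with the multigraph from Proposition~\ref{known}, and suppose that it is not increasing. By Lemmas~\ref{pattern}, \ref{ltwo} and~\ref{nu}, every decreasing edge has label $2$, one component of $M^{\Z/(2)}$ contains all the fixed points, and $\nu\leq1$.

Consider the coefficient of $t^2$ in \eqref{rigid}. If $\nu=1$, the weights $\pm1$ contribute
$$q^2(1-q)+q^2(q-1)=0.$$
If $\nu=0$, they contribute nothing. In either case we obtain $\nu_{p_i}(2)=\nu_{p_{i+1}}(-2)$ for all $i$. So we may discard all the edges labelled $2$ and instead draw $\nu_{p_i}(2)$ such edges from $p_i$ to $p_{i+1}$, for each $i$. The new multigraph describes $M$ and is increasing.
\end{proof}

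\begin{proof}[Proof of Corollary~\ref{positive}]
By Theorem~\ref{main} or Theorem~\ref{ten}, $M$ is described by an increasing multigraph. By Proposition~\ref{known}, $\Gamma$ strictly decreases along each of its edges. Hence every number \eqref{magnitude} is positive.
\end{proof}

\begin{Remark}
In dimension ten, \eqref{sum} and \eqref{GSformula} show that the fifteen positive integers $m(e)$ add up to $90$. For each of the finitely many choices of a multigraph and of these integers, \eqref{magnitude} is a system of linear equations for the labels. The weights of every $10$-dimensional Hamiltonian $S^1$-manifold with six fixed points solve one of these systems.
\end{Remark}

\end{document}
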